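\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Convergence of linearly reinforced urns\\
on finite hypergraphs and infinite networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An urn is placed at each vertex of a hypergraph. Each hyperedge repeatedly
gives a ball to one of its urns, chosen proportionally to the current
contents. Let $x(n)$ be the vector of the contents at time $n$, divided by
$n$. It is shown that $x(n)$ converges a.s.\ for every finite hypergraph, as
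conjectured by Alves, Barros and Lima, and the support of the limit is
determined. Infinite networks are also investigated. On $\mathbb Z^k$, and on
every unimodular transitive graph, $x(n)$ converges a.s., whether the urns sit
on the vertices or on the edges. The latter case is the WARM model with linear
reinforcement. Without spatial homogeneity, convergence can fail even on
$\mathbb Z$.
\end{abstract}

\section{Introduction}

Let $V$ be a countable set and $\cE$ a family of finite subsets of $V$. The
members of $V$ can be regarded as competitors, and each hyperedge $I\in\cE$ as
a market in which the members of $I$ compete. At time $t$, competitor $i$ owns
$B_i(t)\ge1$ balls. Each market has a clock. When the clock of $I$ rings, a
new ball is given to $i\in I$ with probability
\[
\frac{B_i}{\sum_{j\in I}B_j}.
\]
The clocks either ring together at the integer times, or are independent
Poisson processes. The basic question is whether
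\[
x(n)=B(n)/n
\]
converges. With a single hyperedge, the model is P\'olya's urn and the answer
follows from exchangeability. With overlapping hyperedges, exchangeability is
generally lost.

Two special cases are attached to a graph $G$. In the \emph{vertex urn}, the
competitors are the vertices of $G$ and the markets are its edges. In the
\emph{edge urn}, the competitors are the edges, and the edges meeting at a
vertex form a market.

The vertex urn and its hypergraph version are due to Bena\"im, Benjamini, Chen
and Lima \cite{BBCL}. For finite graphs, a.s.\ convergence was obtained in
\cite{BBCL,CL,Lima}. For finite hypergraphs, it is Question 3 of \cite{Lima}.
The best result we know of is by Alves, Barros and Lima \cite{ABL}. They prove
convergence if the incidence matrix is injective on the vectors with zero sum.
In general, they show that the limit points lie in a certain polytope, and
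they get convergence on the event that no limit point has a null coordinate.
Their Conjecture 1.4 states that $x(n)$ converges a.s.\ for every finite
hypergraph.

The edge urn with Poisson clocks is the WARM model of \cite{HHKR}, a model for
neuronal connections, in which the choices are more generally proportional to
$B_i^\alpha$. On infinite graphs, the case $\alpha<1$ is treated by Couzini\'e
and Hirsch \cite{CH} and by Qin \cite{Qin}, and large $\alpha$ by Hirsch,
Holmes and Kleptsyn \cite{HHK}. The value $\alpha=1$ separates weak from
strong reinforcement. A study of this case was announced by Holmes and
Kleptsyn, but we are not aware of an available version, nor of any convergence
theorem for $\alpha=1$ on $\mathbb Z^k$.

This paper contains the following results (Theorems \ref{finite} and
\ref{infinite} and Proposition \ref{counter}).
\begin{itemize}
\item[(i)] The conjecture of \cite{ABL} is true. The limit belongs a.s.\ to
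the relative interior of an explicit polytope, and its support is the whole
polytope.
\item[(ii)] On an infinite homogeneous hypergraph, each $x_i(n)$ converges in
$L^2$ to a strictly positive limit $Z_i$.
\item[(iii)] For the vertex urn and the edge urn on a unimodular transitive
graph, with constant initial contents, the convergence in (ii) is a.s. The
limit is deterministic for the vertex urn. It is random for the edge urn on
$\mathbb Z^k$, $k\ge2$.
\item[(iv)] There are bounded initial contents on $\mathbb Z$ for which
$x_0(n)$ a.s.\ does not converge.
\end{itemize}
The proof of (i) is short. Most of the work is needed for (iii). Two comments
on the method follow.

\emph{Random centering.} The papers \cite{ABL,BBCL,CL,Lima} compare $x(n)$
with a differential equation. We use instead a quasi-martingale argument,
which resembles the approach of Berti,
Crimaldi, Pratelli and Rigo \cite{BCPR} to the weighted Indian buffet process.
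There, the loss of exchangeability is overcome by centering the counts at their
random predictive means and by looking for quasi-martingales. Here, $\log B_i$
minus its accumulated predictive growth rates is a quasi-martingale, however
small $x_i$ may be (Lemma \ref{key}). Moreover, the centering is a sum of
terms attached to the hyperedges containing $i$. All the results rest on these
two facts.

\emph{Borrowed ideas.} Similar logarithmic martingales are standard for
vertex-reinforced walks; see \cite{Tarres}. The function $\sum_iv_i\log x_i$
is used in \cite{ABL,CL,Lima} as a Lyapunov function for the differential
equation. Taking a limit point as $v$ is a classical device for the EM
algorithm \cite{CT}. For (iii), we use a regularized corrector and a variance
estimate, as in quantitative homogenization \cite{GO}, and the chaining
argument of Rademacher and Menshov. The usual homogenization estimates require
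the conductances to be bounded below, which is not the case here. Lemma
\ref{linear} replaces them.

\section{Preliminaries}

\subsection{Basic notation}

Throughout, each hyperedge has at least one and at most $r$ vertices, and each
vertex belongs to at least one and at most $d$ hyperedges. For functions $x$
on $V$ and $g$ on $\cE$, we let
\[
(Ax)_I=x_I=\sum_{i\in I}x_i,\qquad (A^*g)_i=\sum_{I\ni i}g_I.
\]
Other operations on such functions are meant coordinatewise. We write
$|\cdot|_2$ for the $\ell^2$ norm and $\one_z$ for the indicator of a point
$z$.

The \emph{incidence graph} has vertex set $V\cup\cE$ and joins $i$ to $I$ when
$i\in I$. Its distance is denoted by $\dist$.

The letters $C$ and $c$ denote positive constants which may change from line
to line. In Section \ref{model} they depend on $r$ and $d$ only. Later, they
may depend on the hypergraph and on $B(0)$.

\subsection{Fields and mass transport}\label{mt}

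Let $\Gamma$ be a group of automorphisms of $(V,\cE)$ with finitely many
orbits on $V\cup\cE$, represented by $o_1,\dots,o_p$. The \emph{mass transport
principle} holds if there are weights $\pi_j>0$ such that
\begin{equation}\label{mtp}
\sum_j\pi_j\sum_z\phi(o_j,z)=\sum_j\pi_j\sum_z\phi(z,o_j)
\end{equation}
whenever $\phi\ge0$ and $\phi(\gamma z,\gamma z')=\phi(z,z')$ for all
$\gamma\in\Gamma$. This is true if the incidence graph is connected and
$\Gamma$ is closed and unimodular; see Section 8.2 of \cite{LP}.

Suppose each $I\in\cE$ carries a random object $\omega_I$, called its
\emph{coin}. The coins are independent, with $\Gamma$-invariant joint law. A
\emph{field} is a family of real random variables, indexed by $V$ or by $\cE$,
which is a $\Gamma$-equivariant function of the coins. Define
\[
\av{x}=\sum_j\pi_jE(x_{o_j}),\qquad \av{x,x'}=\av{xx'},\qquad
\|x\|^2=\av{x,x},
\]
where the sum is over those $o_j$ which lie in the index set of $x$. By
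\eqref{mtp},
\[
\av{Ax,g}=\av{x,A^*g}
\]
for square integrable fields. Convergence in $\|\cdot\|$ amounts to
convergence in $L^2$ of each coordinate.

\subsection{Two classical results}

Let $Y$ be a square integrable function of countably many independent
variables, and let $Y^J$ be obtained by resampling the $J$th one. The
\emph{Efron--Stein inequality} states that
\[
\operatorname{var}(Y)\le\frac12\sum_JE\{(Y-Y^J)^2\}.
\]
See Theorem 3.1 of \cite{BLM}. The countable case follows from the finite one
by martingale convergence.

The \emph{Hadamard--L\'evy theorem} states that a $C^1$ map between Banach
spaces is a $C^1$ diffeomorphism if its derivative is everywhere invertible,
with uniformly bounded inverse; see \cite{Pla}.

\section{The model}\label{model}

The initial contents $B_i(0)\ge1$ are nonrandom integers. Let $\Pi_I(t)$ be
the number of rings of $I$ up to time $t$. Unless otherwise stated, each
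result applies to both the following cases:
\begin{itemize}
\item[(S)] $\Pi_I(t)=\lfloor t\rfloor$ for all $I$;
\item[(P)] the $\Pi_I$ are independent Poisson processes with rate 1.
\end{itemize}
The coin $\omega_I$ consists of $\Pi_I$ and of independent standard
exponential variables $\zeta_{I,k,i}$, for $k\ge1$ and $i\in I$. If the $k$th
ring of $I$ occurs at time $t$, the ball goes to the $i\in I$ which minimizes
$\zeta_{I,k,i}/B_i(t-)$. Thus, $i$ is chosen with probability
$B_i(t-)/B_I(t-)$. The process is a well defined function of the coins. In
case (P), this is because the hyperedges which ring in a short time interval
a.s.\ form finite clusters.

Let $\cF_n$ be the $\sigma$-field generated by the rings and the choices up to
time $n$. Define
\[
N_i(n)=B_i(n+1)-B_i(n),\qquad q_i(n)=\sum_{I\ni i}\frac1{B_I(n)},\qquad
M_i(n)=\log B_i(n)-\sum_{l=0}^{n-1}q_i(l).
\]
The proof of the next lemma shows that $M_i$ is a quasi-martingale, that is,
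its conditional mean increments are summable in $L^1$.

\begin{lem}\label{key}
For all $i\in V$ and $n,m\ge0$,
\begin{gather}
\bigl|E\{N_i(n)\mid\cF_n\}-B_i(n)q_i(n)\bigr|\le CB_i(n)q_i(n)^2,
\label{pred}\\
E\Bigl\{\sup_{n\ge m}|M_i(n)-M_i(m)|\Bigm|\cF_m\Bigr\}\le CB_i(m)^{-1/2}.
\label{rem}
\end{gather}
Moreover, $M_i(n)$ converges a.s.\ to a finite limit.
\end{lem}

\begin{proof}
In case (S), the left side of \eqref{pred} is 0. In case (P), the intensity of
$B_i$ at time $t\in(n,n+1]$ is at most $B_i(t-)q_i(n)$. Hence
$E\{N_i(n)\mid\cF_n\}\le B_i(n)(e^{q_i(n)}-1)$, where $q_i(n)\le d$. The
intensity is also at least
\[
B_i(n)\sum_{I\ni i}\Bigl\{\frac1{B_I(n)}-\frac{B_I(t-)-B_I(n)}{B_I(n)^2}\Bigr\},
\]
and $E\{B_I(t-)-B_I(n)\mid\cF_n\}\le rd$. This proves \eqref{pred}.

Next, $E\{N_i(n)^2\mid\cF_n\}\le CP\{N_i(n)\ge1\mid\cF_n\}$. Indeed,
$N_i(n)\le d$ in case (S), while in case (P) the number of balls following the
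first one is dominated by a Poisson variable with mean $d$. Therefore,
\[
E\Bigl\{\sum_{l\ge m}\frac{N_i(l)^2}{B_i(l)^2}\Bigm|\cF_m\Bigr\}
\le CE\Bigl\{\sum_{l\ge m}\frac{\one_{\{N_i(l)\ge1\}}}{B_i(l)^2}
\Bigm|\cF_m\Bigr\}
\le C\sum_{k\ge B_i(m)}\frac1{k^2}\le\frac C{B_i(m)}.
\]
In each unit of time, $B_I$ increases with conditional probability at least
$1-1/e$. So the same argument yields
$E\{\sum_{l\ge m}q_i(l)^2\mid\cF_m\}\le C/B_i(m)$. Now, omitting the time $l$
on the right side,
\[
M_i(l+1)-M_i(l)=\frac{N_i-E(N_i\mid\cF_l)}{B_i}
+\Bigl\{\log\Bigl(1+\frac{N_i}{B_i}\Bigr)-\frac{N_i}{B_i}\Bigr\}
+\Bigl\{\frac{E(N_i\mid\cF_l)}{B_i}-q_i\Bigr\}.
\]
The first term is a martingale difference. The other two are bounded in
absolute value by $N_i^2/B_i^2$ and $Cq_i^2$. Doob's inequality and the
martingale convergence theorem conclude the proof.
\end{proof}

For $n\ge1$, let
\[
x(n)=\frac{B(n)}n,\qquad u(n)=\log x(n),\qquad y(n)=\frac1{Ax(n)}.
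\]
Since $q(l)=A^*y(l)/l$, one obtains, for $1\le m\le n$,
\begin{equation}\label{dec}
u(n)-u(m)=\sum_{l=m}^{n-1}\frac{A^*y(l)-1}l+\rho(m,n).
\end{equation}
Here $\rho_i(m,n)$ differs from $M_i(n)-M_i(m)$ by
$\sum_{l=m}^{n-1}1/l-\log(n/m)$. Thus, it converges a.s.\ as $n\to\infty$, and
\begin{equation}\label{rho}
E\Bigl\{\sup_{n\ge m}|\rho_i(m,n)|\Bigm|\cF_m\Bigr\}\le CB_i(m)^{-1/2}+1/m.
\end{equation}

We also need to know that $B_i(n)$ is essentially determined by the coins at
distance $O(\log n)$ from $i$.

\begin{lem}\label{local}
There is a constant $C_1$ with the following property. Fix $o\in V$ and
$n\ge2$. Let $B'$ be the process obtained by resampling the coins $\omega_I$
with $\dist(o,I)>C_1\log n$. Then $E|B_o(n)-B'_o(n)|\le1/n$.
\end{lem}

\begin{proof}
Resample the coins at distance greater than $R$, and let
\[
\Delta(t)=\sup_{s\le t}\,\sup_ie^{-\dist(o,i)}E|B_i(s)-B_i'(s)|.
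\]
Suppose a hyperedge $I$ with a common coin rings at time $s$. With the contents
evaluated at $s-$, both processes choose $i$ with probability
\[
\frac1{\sum_{j\in I}\max(B_j/B_i,\,B_j'/B_i')}
\ge\frac{\min(B_i,B_i')}{\sum_{j\in I}\max(B_j,B_j')}.
\]
Hence, the choices differ with probability at most
$\sum_{j\in I}|B_j-B_j'|/(1+\Pi_I(s-))$. The denominator is at least 1, and it
is at least $(1+s)/2$ outside an event of probability $Ce^{-cs}$. We use the
first bound for $s\le t_0$ and the second for $s>t_0$. A hyperedge with a
resampled coin creates on average at most two discrepancies per unit of time,
at distance at least $R$ from $o$. Letting $\lambda(s)=E\Pi_I(s)$, it follows
that
\[
\Delta(t)\le C\int_{(0,t]}\Bigl\{\Bigl(\one_{\{s\le t_0\}}+\frac1{1+s}\Bigr)
\Delta(s-)+e^{-R}+e^{-ct_0}\one_{\{s>t_0\}}\Bigr\}\,d\lambda(s).
\]
Gronwall's lemma, applied up to $t_0$ and then after $t_0$, gives
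$\Delta(n)\le Cn^C(e^{Ct_0-R}+e^{-ct_0})$. Take first $t_0$, and then $R$,
equal to large multiples of $\log n$.
\end{proof}

\section{Asymptotic behavior on finite hypergraphs}

In this section, $V$ is finite. Let $\cJ$ be the set of maximizers, on
$[0,\infty)^V$, of the concave function
\[
x\mapsto\sum_{I\in\cE}\log x_I-\sum_{i\in V}x_i.
\]
It is nonempty, compact and convex. Since the logarithm is strictly concave,
$b=Av$ is the same for all $v\in\cJ$. The first order conditions at $v\in\cJ$
read
\begin{equation}\label{kkt}
\sum_{I\ni i}\frac1{b_I}\le1\quad\text{for all }i,\qquad
\text{with equality if }v_i>0.
\end{equation}
Multiplying by $v_i$ and summing yields $\sum_iv_i=|\cE|$. Thus, $\cJ$ is the
polytope
\[
\cJ=\Bigl\{v\ge0:\ Av=b,\ \sum_iv_i=|\cE|\Bigr\}.
\]
Let $V_+$ be the set of those $i$ such that $v_i>0$ for some $v\in\cJ$. A
point of $\cJ$ which is positive on $V_+$ lies in the relative interior of
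$\cJ$.

\begin{thm}\label{finite}
For every finite hypergraph, $x(n)\to Z$ a.s., where $Z\in\cJ$ and $Z_i>0$ for
all $i\in V_+$ a.s. The support of the law of $Z$ is $\cJ$.
\end{thm}

\begin{proof}
Define
\[
\sigma_l=\sum_ix_i(l)-|\cE|,\qquad
\phi_l=\sum_I\Bigl(\frac{b_I}{x_I(l)}-1\Bigr),\qquad
G_l=\sum_I\frac{(x_I(l)-b_I)^2}{b_Ix_I(l)}.
\]
Since $\sigma_l$ depends on the clocks only, $\sigma_l\to0$ a.s.\ and
$E|\sigma_l|\le Cl^{-1/2}$. In particular, $x(n)$ is bounded and
$\sum_l|\sigma_l|/l<\infty$ a.s. By \eqref{kkt},
$\sum_Ix_I/b_I\le\sum_ix_i$, so that
\begin{equation}\label{phi}
\phi_l=G_l-\sum_I\Bigl(\frac{x_I(l)}{b_I}-1\Bigr)\ge G_l-\sigma_l.
\end{equation}
Because of \eqref{dec}, for all $v\in\cJ$,
\begin{equation}\label{fej}
\sum_iv_i\{u_i(n)-u_i(m)\}=\sum_{l=m}^{n-1}\frac{\phi_l}l+\sum_iv_i\rho_i(m,n).
\end{equation}
Take $m=1$. Outside a null set, the left side is bounded above and each
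$\rho_i(1,n)$ converges. By \eqref{phi}, then, $\sum_l\phi_l/l$ converges and
$\sum_lG_l/l<\infty$. The crucial point is that $\phi_l$ does not depend on
$v$. Hence, outside one null set, $\sum_iv_iu_i(n)$ has a finite limit
\emph{for all $v\in\cJ$ simultaneously}. The same is true of $K(v,x(n))$,
where
\[
K(v,x)=\sum_i\Bigl\{v_i\log\frac{v_i}{x_i}-v_i+x_i\Bigr\},\qquad 0\log0=0.
\]
Recall that $K(v,x)\ge0$, and $K(v,x)\to0$ if and only if $x\to v$.

Since $\sum_lG_l/l<\infty$, there is a subsequence along which $G_l\to0$ and
$x(l)$ converges to some $Z$. Then $Z\in\cJ$. The sequence $K(Z,x(n))$
converges, and it tends to 0 along the subsequence. Therefore $x(n)\to Z$.
Taking $v\in\cJ$ positive on $V_+$, the finiteness of $\lim_n\sum_iv_iu_i(n)$
implies $Z_i>0$ for $i\in V_+$.

Finally, fix $v\in\cJ$ and a large $m$. With positive probability, each $I$
rings exactly $m$ times up to time $m$ and gives $mv_i/b_I+O(1)$ balls to each
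$i\in I$. On this event, $x(m)=v+O(1/m)$ by \eqref{kkt}, and
$E(|\sigma_l|\mid\cF_m)\le Cl^{-1/2}$ for $l\ge m$. By
\eqref{phi}--\eqref{fej},
\[
K(v,Z)\le K(v,x(m))+|\sigma_m|+\sum_{l\ge m}\frac{|\sigma_l|}l
+\sum_iv_i\sup_{n\ge m}|\rho_i(m,n)|.
\]
By \eqref{rho}, the mean of the right side, given the event, tends to 0 as
$m\to\infty$. So $v$ belongs to the support of $Z$.
\end{proof}

The proportions considered in \cite{ABL} are $x(n)/\sum_ix_i(n)$, in case (S).
Hence, Theorem \ref{finite} proves their conjecture. It is also noted in
\cite{ABL} that no example is known where the limit lies on the boundary of
the simplex with probability in $(0,1)$. No such example exists, for
$\{i:Z_i>0\}=V_+$ a.s.

\section{Asymptotic behavior on infinite hypergraphs}

\subsection{The result}

Say that the model is \emph{homogeneous} if:
\begin{itemize}
\item the incidence graph is infinite and connected;
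\item each hyperedge has exactly $r$ vertices, and each vertex belongs to
exactly $d$ hyperedges;
\item $B(0)$ is invariant under a group $\Gamma$ of automorphisms which has
finitely many orbits and satisfies \eqref{mtp}.
\end{itemize}
Let $G$ be an infinite, connected, locally finite, unimodular transitive
graph, such as $\mathbb Z^k$, a regular tree or any infinite Cayley graph.
With constant $B(0)$, the vertex urn on $G$ is homogeneous with $r=2$, and the
edge urn is homogeneous with $d=2$.

\begin{thm}\label{infinite}
Suppose the model is homogeneous. Then there is a field $Z$ such that
\[
x_i(n)\longrightarrow Z_i\ \text{ in }L^2,\qquad E|\log Z_i|<\infty,\qquad
\sum_{j\in I}Z_j=d\ \text{ a.s.}
\]
for all $i\in V$ and $I\in\cE$. Moreover:
\begin{itemize}
\item[(a)] if $r=2$ or $d=2$, then $x_i(n)\to Z_i$ a.s.\ for all $i$;
\item[(b)] if $r=2$, then $Z$ is nonrandom;
\item[(c)] if $\eta\ne0$ has finite support and $A\eta=0$, the law of
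$\sum_i\eta_i\log Z_i$ has support $\mathbb R$.
\end{itemize}
\end{thm}

For the vertex urn on $G$, (b) and transitivity give $Z_i=d/2$. This contrasts
with finite regular bipartite graphs, where $\cJ$ is a nondegenerate segment
and the limit is random.

For the edge urn, $Z/2$ is a fractional perfect matching of $G$ with strictly
positive weights. On $\mathbb Z^k$, $k\ge2$, (c) applies with $\eta=\pm1$
alternating around a unit square. Thus, linear reinforcement keeps every edge
in use at a positive rate, but the rates are random.

We do not know whether the convergence is a.s.\ when both $r\ge3$ and $d\ge3$.
On the other hand, some form of homogeneity is necessary.

\begin{prop}\label{counter}
Consider the vertex urn on $\mathbb Z$ in case (S). There are an integer $a$
and initial contents in $\{1,a\}^{\mathbb Z}$ such that $x_0(n)$ does not
converge in law, and a.s.\ does not converge.
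\end{prop}

\subsection{The proof}

From now on, $v$ denotes the constant $d/r$, so that $Av=d$. Fix a $C^2$
function $f$ on $\mathbb R$ such that
\[
f(t)=e^t\ \text{ for }t\le\log(2d),\qquad f'>0,\qquad
f,\,f',\,f''\ \text{ are bounded}.
\]
Let $F(t)=\int_{-\infty}^tf$. Since $0<v<2d$, and since $F$ is convex with
Lipschitz derivative,
\begin{equation}\label{F}
F(t)-vt\ge c|t|-C,\qquad F(s)-F(t)-f(t)(s-t)\ge c\{f(s)-f(t)\}^2.
\end{equation}
For a field $u$ on $V$, define
\[
\cH(u)=\av{F(u)-vu}.
\]
Then $\cH$ is convex and $|\cH(u)-\cH(u')|\le C\av{|u-u'|}$.

Convergence in $L^2$ will follow from the fact that $\cH(u(n))$ is almost
decreasing. For a.s.\ convergence, we need a rate at which it approaches its
limit. The rate comes from the next two lemmas, where the model is homogeneous
and $r=2$ or $d=2$. It is essential that the constants in the first lemma do
not depend on $\inf_iX_i$.

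\begin{lem}\label{linear}
Let $\mu\in(0,1]$, and let $X$ be the multiplication by a function on $V$ such
that $0<\inf_iX_i\le\sup_iX_i\le\sup f'$. Then $\mu+AXA^*$ is invertible on
$\ell^\infty(\cE)$, with inverse of norm at most $C/\mu^2$. The operator
\[
T=(\mu+AXA^*)^{-1}AX:\ \ell^2(V)\to\ell^2(\cE)
\]
has norm at most $C\mu^{-1/2}$. Moreover,
\[
\sup_I\sum_iT(I,i)^2\le C\mu^{-1/2}\ \text{ if }d=2,\qquad
\sup_i\sum_IT(I,i)^2\le C\mu^{-1/2}\ \text{ if }r=2.
\]
\end{lem}

\begin{proof}
If $d=2$, each diagonal entry of $\mu+AXA^*$ exceeds by $\mu$ the sum of the
other entries of its row. So the inverse exists on $\ell^\infty$ and has norm
at most $1/\mu$. If $r=2$, the same is true of $\mu+XA^*A$, and
\[
(\mu+AXA^*)^{-1}=\mu^{-1}\{1-A(\mu+XA^*A)^{-1}XA^*\}.
\]
The $\ell^2$ bound follows from $T=(\mu+WW^*)^{-1}WX^{1/2}$, where
$W=AX^{1/2}$.

\emph{The case $r=2$.} Let $\varphi=(\mu X^{-1}+A^*A)^{-1}\one_i$. Then
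$T\one_i=A\varphi$ and
\[
c\mu|\varphi|_2^2+|A\varphi|_2^2\le\varphi_i.
\]
Take an infinite self-avoiding path $i=i_0,i_1,\dots$ in the graph $(V,\cE)$.
Since $\varphi_{i_k}\to0$,
\[
\varphi_i^2\le\sum_k|\varphi_{i_k}+\varphi_{i_{k+1}}|\,
|\varphi_{i_k}-\varphi_{i_{k+1}}|
\le2|A\varphi|_2|\varphi|_2\le C\mu^{-1/2}\varphi_i.
\]
Hence $|T\one_i|_2^2\le\varphi_i\le C\mu^{-1/2}$.

\emph{The case $d=2$.} Define a network on $\cE\times\{+,-\}$ as follows. If
$i$ belongs to $J$ and $J'$, join $(J,+)$ to $(J',-)$, and $(J',+)$ to
$(J,-)$, by edges of conductance $X_i$. Let $\mathcal L$ be the nonnegative
Laplacian of the network and $\varphi=(\mu+\mathcal L)^{-1}\one_{(I,+)}$. This
is the resolvent of a random walk with bounded rates, so that $\varphi\ge0$
and $\sum\varphi=1/\mu$. Subtracting the equations at $(J,+)$ and $(J,-)$
gives
\[
\{(\mu+AXA^*)^{-1}\one_I\}_J=\varphi(J,+)-\varphi(J,-).
\]
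For an edge $e$, let $\nabla_e$ be the absolute difference of $\varphi$ across
$e$, and let the current $j_e$ be $\nabla_e$ times the conductance. Then
$|T(I,i)|$ is at most the sum of the currents in the two edges attached to
$i$. So it suffices to bound $\sum_ej_e^2$.

For $t>0$, the set $U_t=\{\varphi>t\}$ has at most $1/(\mu t)$ points. Summing
the equation for $\varphi$ over $U_t$, one obtains
\[
\sum_{e\in\partial U_t}j_e\le1.
\]
In particular, $j_e\le1$ for all $e$. Thus, the edges with an endpoint in
$U_t$ contribute at most $r/(\mu t)$ to $\sum_ej_e^2$. For the other edges,
\[
\sum j_e^2\le C\sum j_e\nabla_e\le C\int_0^t\sum_{e\in\partial U_s}j_e\,ds
\le Ct.
\]
Take $t=\mu^{-1/2}$.
\end{proof}

\begin{lem}\label{static}
Let $\xi$ be a field on $V$ such that $|\xi_i|\le\kappa$ and $\xi_i$ depends
only on the coins within distance $R$ from $i$. Suppose every ball of radius
$R$ in the incidence graph has at most $\kappa$ points. For square integrable
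fields $g$ on $\cE$, let $\Psi(g)=\cH(\xi+A^*g)$. Then, for each
$\mu\in(0,1]$, there is a field $g$ such that
\[
\Psi(g)+\frac\mu2\|g\|^2\le\inf\Psi+C\kappa^4\mu^{1/4}.
\]
\end{lem}

\begin{proof}
\emph{The corrector.} For $\xi\in\ell^\infty(V)$, consider the equation
\begin{equation}\label{corr}
\mu g+Af(\xi+A^*g)=d.
\end{equation}
By Lemma \ref{linear} and the Hadamard--L\'evy theorem, it has a unique
solution $g(\xi)\in\ell^\infty(\cE)$, which is a $C^1$ function of $\xi$. On
finitely supported directions, the derivative is $-T$, with
$X=f'(\xi+A^*g)$. In particular,
\begin{equation}\label{crude}
\mu|g(\xi)-g(\xi')|_2^2\le C|\xi-\xi'|_2^2\qquad
\text{if $\xi-\xi'$ has finite support}.
\end{equation}
By \eqref{corr}, $|g_I|\le C/\mu$. Hence, uniqueness implies that
$\xi\mapsto g(\xi)$ is equivariant and sequentially continuous for pointwise
convergence. Applied to the field $\xi$, this map gives a bounded field
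$g=g_\mu$. By convexity, \eqref{corr} means that $g_\mu$ attains
\[
\Phi(\mu)=\min_g\Bigl\{\Psi(g)+\frac\mu2\|g\|^2\Bigr\}.
\]
Now $\Phi(2\mu)\le\Phi(\mu)+\mu\|g_\mu\|^2/2$, and $\Phi(\mu)\to\inf\Psi$ as
$\mu\to0$. Summing over $\mu/2,\mu/4,\dots$, it is enough to prove
\begin{equation}\label{goal}
\mu\|g_\mu\|^2\le C\kappa^4\mu^{1/4}.
\end{equation}

\emph{The mean of $g$.} Since $\Psi(g)\le\Psi(0)\le C\kappa$, \eqref{F} yields
$\av{|A^*g|}\le C\kappa$. The nonrandom fields form finite dimensional spaces,
between which $A$ and $A^*$ are adjoint. So, on these spaces, $A^*$ is
injective on the range of $A$. Since $\mu Eg=A\{v-Ef(\xi+A^*g)\}$ lies in this
range,
\[
\|Eg\|\le C\|A^*Eg\|\le C\kappa.
\]

\emph{An interpolated field.} The last part of Lemma \ref{linear} concerns the
derivative of $g$, while resampling a coin is not an infinitesimal change. To
bridge the gap, fix $\tau\in(0,1]$ and enlarge each coin to a triple
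$(\omega_J,\omega'_J,\theta_J)$ of independent objects. Here $\omega_J'$ is a
copy of $\omega_J$. The number $\theta_J$ is 0 with probability $1-\tau$, and
is uniform on $[0,1]$ otherwise. Given the triples, replace each $\omega_J$ by
$\omega_J'$ with probability $\theta_J$, independently, and let $\tilde\xi_i$
be the conditional mean of the resulting value of $\xi_i$.

Then $\tilde\xi$ is a field, $|\tilde\xi_i|\le\kappa$, and $\tilde\xi_i$
depends only on the triples within distance $R$. It is affine in each
$\theta_J$, with slope at most $2\kappa$ in absolute value. Also,
$P(\tilde\xi_i\ne\xi_i)\le\kappa\tau$.

Let $\tilde g=g(\tilde\xi)$ and $z=f(\xi+A^*g)-f(\tilde\xi+A^*\tilde g)$. Take
the difference of the two equations \eqref{corr} and multiply by $g-\tilde g$.
Since $f$ is increasing and Lipschitz,
\[
\mu\|g-\tilde g\|^2=-\av{z,A^*(g-\tilde g)}
\le-c\|z\|^2+\av{z,\xi-\tilde\xi}\le C\|\xi-\tilde\xi\|^2\le C\kappa^3\tau.
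\]

\emph{The variance of $\tilde g$.} Let $\tilde g^J$ be obtained by resampling
the triple of $J$, and let $Y_J=E|\tilde g-\tilde g^J|_2^2$. By the
Efron--Stein inequality and \eqref{mtp},
$\|\tilde g-E\tilde g\|^2\le\av{Y}$.

With probability at most $2\tau$, the old or the new value of $\theta_J$ is
not 0. By \eqref{crude}, this event contributes at most $C\kappa^3\tau/\mu$ to
$Y_J$. Given the complementary event, $\tilde g^J-\tilde g$ is distributed as
the increment of $\tilde g$ when $\theta_J$ goes from 0 to 1. The
corresponding contribution is at most
\[
\int_0^1E\Bigl\{\Bigl|\frac{\partial\tilde g}{\partial\theta_J}\Bigr|_2^2
\Bigm|\theta_J=t\Bigr\}dt
\le\frac1\tau E\Bigl|\frac{\partial\tilde g}{\partial\theta_J}\Bigr|_2^2
\le\frac{4\kappa^3}\tau\sum_{i:\,\dist(i,J)\le R}E|T\one_i|_2^2.
\]
In the last term, $T$ corresponds to the field $X=f'(\tilde\xi+A^*\tilde g)$,
which does not depend on $J$. By \eqref{mtp}, the fields
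$i\mapsto\sum_IT(I,i)^2$ and $I\mapsto\sum_iT(I,i)^2$ have the same average.
By Lemma \ref{linear}, this average is at most $C\mu^{-1/2}$. Using
\eqref{mtp} once more,
\[
\mu\|\tilde g-E\tilde g\|^2\le C\kappa^4(\tau+\mu^{1/2}/\tau).
\]
Since $\|g\|\le\|Eg\|+\|g-\tilde g\|+\|\tilde g-E\tilde g\|$, the choice
$\tau=\mu^{1/4}$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Note that $B_i(n)\le B_i(0)+\sum_{I\ni i}\Pi_I(n)$ and $B_I(n)\ge1+\Pi_I(n)$.
Hence, $x_i(n)$, $y_I(n)$ and $N_i(n)$ are bounded in every $L^p$,
$p<\infty$, and
\begin{equation}\label{rare}
P\{x_i(n)>2d\}+P\{y_I(n)>2\}\le Ce^{-cn}.
\end{equation}
In particular, $\|f(u(n))-x(n)\|+\|F(u(n))-x(n)\|\le C/n$. Define
\[
w(n)=y(n)-\frac1d,\qquad h(n)=\sum_{l=1}^{n-1}\frac{w(l)}l,\qquad
H_n=\cH(u(n)),
\]
\[
D_n=\Bigl\langle\frac{(Ax(n)-d)^2}{d\,Ax(n)}\Bigr\rangle+\frac1n,\qquad
\varepsilon_n=\av{B(n)^{-1/2}}+\frac1n.
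\]
In this notation, \eqref{dec}--\eqref{rho} give
\begin{equation}\label{dec2}
u(n)=u(m)+A^*\{h(n)-h(m)\}+\rho(m,n),\qquad
\av{|\rho(m,n)|}\le C\varepsilon_m,
\end{equation}
while \eqref{rare} implies
\begin{equation}\label{wD}
\|w(n)\|^2+\|Af(u(n))-d\|^2\le CD_n.
\end{equation}

\emph{The decrease of $H_n$.} Each hyperedge distributes on average $n$ balls
up to time $n$. By \eqref{mtp}, $\av{x(n)-v}=O(1/n)$, and so
$\av{Ax(n)-d}=O(1/n)$. Since $(t-d)^2/(dt)=(t/d-1)+(d/t-1)$,
\[
v\av{A^*w(l)}=d\av{w(l)}=D_l+O(1/l).
\]
By \eqref{dec2}, then,
\begin{equation}\label{diss}
H_m-H_n=\sum_{l=m}^{n-1}\frac{D_l}l+O(\varepsilon_m)\qquad\text{for }m\le n.
\end{equation}
Taking $m=1$ and using \eqref{F}, one obtains
\[
\sum_l\frac{D_l}l<\infty\qquad\text{and}\qquad\sup_n\av{|u(n)|}<\infty.
\]
By Markov's inequality, $P\{B_i(m)\le\sqrt m\}\le C/\log m$. Thus
$\varepsilon_m\le C/\log m$ for $m\ge2$.

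\emph{Convergence in $L^2$.} Split the positive integers into the blocks
$\Lambda_0=\{l:\log l<2\}$ and $\Lambda_k=\{l:2^k\le\log l<2^{k+1}\}$,
$k\ge1$. Let
\[
a_k=\sum_{l\in\Lambda_k}\frac{D_l}l,\qquad
\hat a_k=\sum_{j=0}^k2^{(j-k)/2}a_j.
\]
Then $\sum_k\hat a_k<\infty$ and $\hat a_k\ge\max(a_k,2^{-k/2})$. Since
$\sum_{l\in\Lambda_k}1/l$ is of order $2^k$, there is $n_k\in\Lambda_k$ such
that $D_{n_k}\le C2^{-k}a_k$. By \eqref{wD} and the Cauchy--Schwarz
inequality, $\|h(n)\|\le C\sum_{j\le k}2^{j/2}a_j^{1/2}$ for $n\le n_k$.
Letting $z_k=Af(u(n_k))-d$, it follows that
\begin{equation}\label{good}
\|z_k\|^2\le C2^{-k}a_k,\qquad\|z_k\|\max_{n\le n_k}\|h(n)\|\le C\hat a_k.
\end{equation}
For $m\le n_k$, \eqref{F} and \eqref{dec2} yield
\begin{align*}
c\|f(u(m))-f(u(n_k))\|^2
&\le H_m-H_{n_k}+\av{f(u(n_k))-v,\,u(n_k)-u(m)}\\
&\le H_m-H_{n_k}+\av{z_k,\,h(n_k)-h(m)}+C\varepsilon_m.
\end{align*}
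Hence, by \eqref{diss}--\eqref{good},
\begin{equation}\label{cauchy}
\|x(m)-x(n_k)\|^2\le C\Bigl\{\sum_{l=m}^{n_k}\frac{D_l}l+\hat a_k
+\varepsilon_m\Bigr\}.
\end{equation}
So $x(n)$ is a Cauchy sequence. Its limit $Z$ satisfies $AZ=d$, because
$\|z_k\|\to0$, and $\av{|\log Z|}<\infty$ by Fatou's lemma.

We now turn to (a), which takes three steps.

\emph{A rate for the tail of $\sum_k\hat a_k$.} Fix a large $k$ and an integer
$s$ with $2\le s\le n_k$. Let $\xi_i$ be the conditional mean of
$\min\{u_i(s),\log s\}$, given the coins within distance $R=C_1\log s$ from
$i$. The logarithm is 1-Lipschitz on $[1,\infty)$, and
$E(u_i(s)-\log s)^+\le Ex_i(s)/s$. Thus, Lemma \ref{local} gives
$\av{|u(s)-\xi|}\le C/s$. By \eqref{dec2},
\begin{equation}\label{approx}
\bigl\langle|u(n)-\xi-A^*\{h(n)-h(s)\}|\bigr\rangle\le C/\log s\qquad
\text{for all }n\ge s.
\end{equation}
Since $|\xi_i|\le\log s$, Lemma \ref{static} applies with $\kappa=s^C$. Take
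$\mu=2^{-k}$ and $s=\lfloor2^{ck}\rfloor$, with $c$ so small that
$\kappa^4\mu^{1/4}\le2^{-k/8}$. Let $g$ be the field provided by the lemma. By
\eqref{approx},
\[
H_n\ge\inf\Psi-C/k\qquad\text{for all }n\ge s.
\]
On the other hand, the convexity of $\cH$, \eqref{approx} and \eqref{good}
imply
\begin{align*}
H_{n_k}&\le\Psi(g)+\av{f(u(n_k))-v,\,u(n_k)-\xi-A^*g}\\
&\le\Psi(g)+\av{z_k,\,h(n_k)-h(s)-g}+C/k\\
&\le\Psi(g)+\frac\mu2\|g\|^2+\frac{\|z_k\|^2}{2\mu}+C\hat a_k+C/k
\ \le\ \inf\Psi+C(\hat a_k+1/k).
\end{align*}
Subtract the two bounds, use \eqref{diss} and let $n\to\infty$. The result is
\[
\sum_{j>k}a_j\le C(\hat a_k+1/k).
\]
Define $S_k=\sum_{j>k}\hat a_j$. Since $\hat a_j=a_j+\hat a_{j-1}/\sqrt2$, one
has $S_k=\sum_{j>k}a_j+(\hat a_k+S_k)/\sqrt2$. Therefore
$S_k\le C(S_{k-1}-S_k+1/k)$, so that $S_k\le\frac C{C+1}S_{k-1}+1/k$ for large
$k$. This recursion gives
\begin{equation}\label{tail}
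S_k=O(1/k).
\end{equation}

\emph{Almost sure convergence along $(n_k)$.} By \eqref{cauchy} and
$\varepsilon_{n_j}\le C2^{-j}\le C\hat a_j$,
\[
\|x(n_j)-x(n_k)\|^2\le C(\hat a_j+\dots+\hat a_k)\qquad\text{for }1\le j<k.
\]
Fix $p\ge1$, and split $[2^p,2^{p+1}]$ into intervals of length $2^q$, where
$0\le q\le p$. By \eqref{tail}, the squared norms of the increments of
$k\mapsto x(n_k)$ over these intervals have sum at most $C2^{-p}$. Each
interval $[2^p,k]$ is a union of such intervals, at most one for each $q$.
Hence,
\[
\Bigl\|\max_{2^p\le k\le2^{p+1}}|x(n_k)-x(n_{2^p})|\Bigr\|\le C(p+1)2^{-p/2}.
\]
This is summable in $p$, so that $x_i(n_k)\to Z_i$ a.s.

\emph{Oscillations within a block.} Since $x(n+1)-x(n)=\{N(n)-x(n)\}/(n+1)$,
\eqref{pred} gives
\begin{equation}\label{drift}
E\{x(n+1)-x(n)\mid\cF_n\}=\frac{x(n)\,A^*w(n)}{n+1}+O(n^{-2}),
\end{equation}
where the error is meant in $L^2$. The martingale part of $x_i$ is bounded in
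$L^2$ and converges a.s. Thus, it remains to show that
$\sum_{l\in\Lambda_k}x_i(l)|(A^*w(l))_i|/l\to0$ a.s. By the Cauchy--Schwarz
inequality, and since $\sup_lx_i(l)<\infty$ a.s., this follows from
\begin{equation}\label{last}
\sum_l\frac{\log l}l\,\bigl\langle x(l)\,(A^*w(l))^2\bigr\rangle<\infty.
\end{equation}
To prove \eqref{last}, let $\psi(t)=t/d-1-\log(t/d)$ and
$L_n=\av{\psi(Ax(n))}$. Then $0\le L_n\le D_n$, $\psi'(Ax(n))=-w(n)$ and
$\psi''(t)=t^{-2}$. By Taylor's formula, \eqref{drift} and the $L^p$ bounds,
\[
\frac{\av{x(n)\,(A^*w(n))^2}}{n+1}\le L_n-L_{n+1}+\frac C{n^2}.
\]
Multiply by $\log n$ and sum by parts. Since $\sum_nL_n/n<\infty$, one obtains
\eqref{last}. This proves (a).

\emph{Part (b).} If $r=2$, then $Z_i+Z_j=d$ for every edge $\{i,j\}$. So
$Z_i=Z_j$ whenever $i$ and $j$ are joined by a walk of even length. Each orbit
is infinite, and thus contains such pairs at arbitrarily large distance. But
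$Z_i$ can be approximated in $L^2$, uniformly in $i$, by functions of the
coins within a fixed distance from $i$. Hence
$\operatorname{cov}(Z_i,Z_j)\to0$ as $\dist(i,j)\to\infty$, and
$\operatorname{var}(Z_i)=0$.

\emph{Part (c).} From $A\eta=0$, one obtains $\sum_i\eta_i=0$ and, by
\eqref{dec},
\[
\Bigl|\sum_i\eta_i\{\log Z_i-u_i(m)\}\Bigr|
\le\sum_i|\eta_i|\sup_{n\ge m}|\rho_i(m,n)|\qquad\text{a.s.}
\]
Fix $t$ such that $v+t\eta>0$. With positive probability, each hyperedge
meeting the support of $\eta$ rings $m$ times up to time $m$ and gives
$m(v+t\eta_i)/d+O(1)$ balls to each of its vertices $i$. On this event,
$x_i(m)=v+t\eta_i+O(1/m)$ on the support of $\eta$. Letting $m\to\infty$,
\eqref{rho} shows that $\sum_i\eta_i\log(v+t\eta_i)$ belongs to the support of
$\sum_i\eta_i\log Z_i$. Since $\eta$ takes both signs, these numbers cover
$\mathbb R$ as $t$ varies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
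Let $\beta^+$ be equal to $a$ at the even sites and to 1 at the odd sites, and
let $\beta^-$ be its shift by one. By Theorem \ref{infinite}, with
$\Gamma=2\mathbb Z$, $x_0(n)$ converges a.s.\ to a constant $z^\pm$ if
$B(0)=\beta^\pm$, and $z^++z^-=2$.

If $B(0)=\beta^+$, periodicity gives $EB_I(l)=a+1+2l$, so that
$Eq_0(l)\ge2/(a+1+2l)$. By \eqref{rem},
\[
E\log x_0(n)\ge\log\frac{2a}{a+1}-Ca^{-1/2},
\]
where $C$ does not depend on $a$. Since $x_0(n)\le a+2$, the same bound holds
for $\log z^+$. Fix $a$ so large that $z^+>1>z^-$.

Next, let $\beta$ be $\beta^+$ or $\beta^-$, and let $\beta'$ be obtained from
$\beta$ by swapping the two values in finitely many pairs $\{2j,2j+1\}$. We
claim that $x_0(n)$ has the same a.s.\ limit under $\beta'$ as under $\beta$.
At time $n$, a given edge chooses a given endpoint with conditional
probability at least $c/n$. So it does so infinitely often a.s. Under
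$\beta'$, then, there is a.s.\ a time $n$ by which each swapped pair has given
at least $a-1$ balls to its initially poorer endpoint.

Fix $n$, and condition on a record of the choices of the swapped pairs up to
time $n$ which has this property. In each swapped pair, redirect $a-1$ of
those balls to the other endpoint, leaving all other choices unchanged. This
turns a history started from $\beta'$ into one started from $\beta$, with the
same $B(n)$. Only finitely many choice probabilities up to time $n$ are
affected, and all of them are positive. Hence, the conditional law of $B(n)$
is absolutely continuous with respect to its law under $\beta$. The claim
follows from the Markov property.

Finally, let $\beta_1=\beta^+$ and $t_0=0$. Suppose $\beta_k$ is obtained by
finitely many swaps from $\beta^+$ if $k$ is odd, and from $\beta^-$ if $k$ is
even. Let $z^{(k)}$ be the corresponding limit. Choose an integer
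$t_k>t_{k-1}$ such that, starting from $\beta_k$,
\begin{equation}\label{osc}
P\{|x_0(t_k)-z^{(k)}|>1/k\}\le2^{-k}.
\end{equation}
Let $\beta_{k+1}$ agree with $\beta_k$ on the pairs $\{2j,2j+1\}$ with
$|j|\le t_k$, and with the opposite periodic pattern elsewhere. The law of
$x_0(t_k)$ depends only on the initial contents in $[-t_k,t_k]$. Thus, if
$B(0)=\lim_k\beta_k$, then \eqref{osc} holds for every $k$. By the
Borel--Cantelli lemma, $x_0(t_k)$ a.s.\ tends to $z^+$ along the odd $k$ and
to $z^-$ along the even $k$.
\end{proof}

\end{document}
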